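\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thelemmaA}{A\arabic{lemmaA}}
\newtheorem{lemmaB}{Lemma}
\renewcommand{\thelemmaB}{B\arabic{lemmaB}}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}
\newtheorem{Remark}[Proposition]{Remark}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\K{\mathcal K}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\MFW}{MFW}

\title{A F\'ary--Milnor Theorem for Transversal Links\\ in the CR 3-Sphere}
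\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a CR invariant integral of a transversal link in $\mathrm S^3\subset\C^2$, its Kropina length $\K$, controls the topology of the link. For a generic knot, $\K$ is twice the total CR bending, corrected by the CR turning number. We show that $\K$ is at least $2\pi$ times the Morton--Franks--Williams bound. Whenever that bound is sharp, as it is for torus knots and two-bridge knots, the infimum of $\K$ in each transversal isotopy class is exactly $2\pi$ times the transversal braid index. A knot with $\K\le4\pi$ is transversally isotopic to a chain. For all links, the bridge number is at most $8\K$ and the transversal braid index is at most $26\K^{3/2}$. As an application, the area of a complex curve in a ball is bounded below, sharply, by the HOMFLY polynomials of its spherical sections.
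\end{abstract}

\noindent\emph{Key words:} CR 3-sphere; transversal knots; total CR bending; Kropina metric; F\'ary--Milnor theorem; braid index; HOMFLY polynomial

\noindent\emph{2020 Mathematics Subject Classification:} 32V05; 57K10; 57K14; 57K33

\section{Introduction}

The theorems of Fenchel \cite{Fe}, F\'ary \cite{Fa} and Milnor \cite{Mi} are the model of what differential geometry can say about knots. The total curvature of a closed space curve is at least $2\pi$, it exceeds $4\pi$ if the curve is knotted, and its infimum in a knot type is $2\pi$ times the bridge number. This paper looks for the corresponding statements in the Cauchy--Riemann (CR) geometry of $\mathrm S^3\subset\C^2$. Here the knots are transversal to the contact distribution, and they are classified up to transversal isotopy, as in the work of Bennequin \cite{Be} and Eliashberg \cite{El}.

The CR geometry of transversal knots was developed by Musso, Nicolodi and Salis \cite{MNS}. They attached to a generic curve a natural parameter $s$ and two local invariants, the bending $\kappa$ and the twist $\tau$. They also defined global CR invariants, compared them with the Bennequin number, and studied the functional $\int{\rm d}s$. Musso and Nicolodi \cite{MN} then studied the functional $\int\tau\,{\rm d}s$ and the global invariants of its closed critical curves. In both papers the relation with knot theory is examined on special families of curves, in part numerically. For Legendrian curves there are a Fenchel-type theorem in the Heisenberg group \cite{BTV} and a CR invariant knot energy \cite{MO}. We know of no earlier inequality that restricts the knot type of an arbitrary transversal knot by a CR invariant integral.

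We show that the remaining basic integral, the total bending, does this. Let $\zeta$ be the standard contact form of $\mathrm S^3$, and put
\[
\K(\gamma)=\int\frac{|\gamma'|^2}{\zeta(\gamma')}.
\]
This is the length of $\gamma$ in the Kropina metric whose geodesics are the chains, as shown by Cheng, Marugame, Matveev and Montgomery \cite{CMMM}. On closed curves it is CR invariant. If $\gamma$ is generic, then $\K=2\int\kappa\,{\rm d}s-4\pi\nu$, where $\nu$ is the CR turning number per period.

The paper is arranged as follows. Section~\ref{s:pre} establishes these properties of $\K$ and recalls the facts from knot theory that we need. It also attaches a directed graph to the Heisenberg projection of a transversal link. Every cycle of this graph is a closed transversal curve, and has Kropina length at least $2\pi$.

Section~\ref{s:A} is devoted to the first main result, Theorem~\ref{thmA}. It says that a transversal link $T$, with HOMFLY polynomial $P_T(v,z)$ and Bennequin number $\slk(T)$, satisfies
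\[
\K(T)\ \ge\ \pi\big(\max\deg_vP_T-\slk(T)+1\big).
\]
The known Bennequin-type inequalities \cite{Be,FT} bound $\slk$ from above; this one bounds it from below. Let $\K_*(T)$ be the infimum of $\K$ in the transversal isotopy class of $T$, and let $b(T)$ be the transversal braid index. We obtain the analogue of Milnor's formula,
\[
\K_*(T)=2\pi\, b(T),
\]
for every transversal representative of every link type for which the Morton--Franks--Williams inequality is sharp. This includes torus links, two-bridge links, and all but five prime knots with at most ten crossings. The same method shows that a knot with $\K\le4\pi$ is transversally isotopic to a chain.

Section~\ref{s:B} treats arbitrary links, for which the HOMFLY polynomial need not detect the braid index. The second main result, Theorem~\ref{thmB}, bounds the bridge number by $8\K$ and the transversal braid index by $26\K^{3/2}$. So $\K_*$ is bounded on a family of transversal links if and only if $b$ is. No assumption on curvature or thickness is made.

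In Section~\ref{s:C} we apply these results to complex curves in a ball (Theorem~\ref{thmC}). For instance, for a plane algebraic curve of degree $d$, the Morton--Franks--Williams bound of the links cut on concentric spheres is at most $d$ on average. Section~\ref{s:ex} gives examples and states what remains open.

\section{Preliminaries}\label{s:pre}

\subsection{The CR 3-sphere}

We use the model of \cite{MN}. Let $\C^{2,1}$ be $\C^3$ with the Hermitian form
\[
\langle\mathbf a,\mathbf b\rangle={\rm i}(\bar a_1b_3-\bar a_3b_1)+\bar a_2b_2 .
\]
Let $\mathcal S$ be the set of null lines. The connected group $G\cong\mathrm{SU}(2,1)$ acts on it by CR automorphisms. The two maps
\[
\sigma_S(p)=\Big(\frac{1+p_1}2,\frac{{\rm i}p_2}{\sqrt2},{\rm i}\frac{1-p_1}2\Big),\qquad
\sigma_H(w,t)=\Big(1,w,t+\frac{\rm i}2|w|^2\Big)
\]
are sections of the nullcone. The first identifies $\mathcal S$ with $\mathrm S^3\subset\C^2$. The second identifies the complement of a point $P_\infty$ with $\R^3=\C\times\R$. We write $w=x+{\rm i}y$ and $a\wedge w=\operatorname{Im}(\bar aw)$. The contact forms in the two pictures are
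\[
\zeta=\operatorname{Im}(\bar p_1{\rm d}p_1+\bar p_2{\rm d}p_2),\qquad \alpha={\rm d}t+w\wedge{\rm d}w={\rm d}t+x\,{\rm d}y-y\,{\rm d}x .
\]
An oriented curve $\gamma$ is \emph{transversal} if the contact form is positive on $\gamma'$. We abbreviate $\dot\alpha=\alpha(\gamma')$. Links are smooth and oriented. A $C^1$-small perturbation of a transversal link does not change its transversal isotopy class.

For $a\in\C$, put $f_a=t+a\wedge w$. Then
\begin{equation}\label{fa}
{\rm d}f_a=\alpha-(w-a)\wedge{\rm d}w .
\end{equation}
A \emph{chain} is a circle cut on $\mathcal S$ by a complex projective line. The chains through $P_\infty$ are the vertical lines of $\R^3$. The others are the curves $|w-a|=R$, $f_a={\rm const}$, oriented counterclockwise.

\subsection{The Kropina length}

Let $\Gamma$ be a lift of a transversal curve $\gamma$ to the nullcone, and set
\[
k(\Gamma)=\frac{\langle\Gamma',\Gamma'\rangle}{-{\rm i}\langle\Gamma,\Gamma'\rangle}.
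\]
For a nowhere zero complex function $\lambda$, expanding the products gives
\begin{equation}\label{gauge}
k(\lambda\Gamma)=k(\Gamma)+2(\arg\lambda)' .
\end{equation}

\begin{Definition}
The \emph{Kropina length} of a closed transversal curve is $\K(\gamma)=\int k(\sigma_S\circ\gamma)$. For a link we sum over the components.
\end{Definition}

\begin{Proposition}\label{p:basic}
The functional $\K$ is invariant under $G$ and under reparametrization, and
\begin{equation}\label{K}
\K(\gamma)=\int\frac{|\gamma'|^2}{\zeta(\gamma')}=\int\frac{|w'|^2}{\dot\alpha},
\end{equation}
where the last expression applies if $\gamma$ avoids $P_\infty$.
\end{Proposition}

\begin{proof}
The two integrands are $k(\sigma_S\circ\gamma)$ and $k(\sigma_H\circ\gamma)$. Two sections of the nullcone over a simply connected set differ by a factor with a single-valued argument. By \eqref{gauge}, they give the same integral on closed curves. Apply this to $\sigma_S$ and $\sigma_H$ over $\R^3$, and to $\sigma_S$ and $g^{-1}\sigma_S\circ g$ over $\mathrm S^3$, for $g\in G$.
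\end{proof}

For arcs in $\R^3$, we let $\K$ denote the last integral in \eqref{K}. It vanishes on upward vertical segments. On an arc of a nonvertical chain it equals the angle subtended by the projection, by \eqref{fa}.

\begin{Remark}\label{r:bending}
Let $\gamma$ be closed and generic, with Wilczynski frame $(F_1,F_2,F_3)$ as in \cite[Section~2.3]{MN}. In the natural parameter, $F_1'={\rm i}\kappa F_1+F_3$ and $\langle F_1,F_3\rangle={\rm i}$, so $k(F_1)=2\kappa$. Write $F_1=\lambda\,\sigma_S\circ\gamma$. Then $\lambda$ is the first component of $F_1$ minus ${\rm i}$ times the third, which is the function that defines the CR turning number. If $\arg\lambda$ increases by $2\pi\nu$ over one period of $\gamma$, then \eqref{gauge} gives
\[
\K(\gamma)=2\int\kappa\,{\rm d}s-4\pi\nu .
\]
\end{Remark}

\begin{Proposition}\label{p:fenchel}
Every closed, piecewise smooth transversal curve in $\R^3$ has $\K\ge2\pi$. If a transversal link is a critical point of $\K$, then its components are chains.
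\end{Proposition}

\begin{proof}
Let $\Lambda$ be the length of the plane curve $w$, and $A$ its signed area. Then $\int\alpha=2A>0$. The isoperimetric and Cauchy--Schwarz inequalities give $4\pi A\le\Lambda^2\le2A\K$.

The second statement is contained in \cite{CMMM}; here is the computation. Move the link off $P_\infty$ and parametrize a component so that $\dot\alpha=1$. Then
\[
\delta\K=\int2w'\cdot\delta w'-|w'|^2\big(\delta t'+\delta w\wedge w'+w\wedge\delta w'\big).
\]
Varying $t$ shows that $|w'|^2$ is a constant $c$, which is positive because the curve is closed. Varying $w$ gives $w''={\rm i}cw'$. So $w$ runs along a circle with some centre $a$, and $(w-a)\wedge w'=1$. By \eqref{fa}, $f_a$ is constant.
\end{proof}

\subsection{The braid index and the HOMFLY polynomial}

Consider a closed $n$-braid in the solid torus $\mathrm S^1\times\C$, given by a multivalued function $u(\theta)$. For small $\epsilon>0$, the curves
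\[
\theta\longmapsto\Big(\sqrt{1-\epsilon^2|u|^2}\,{\rm e}^{{\rm i}\theta},\ \epsilon u\Big)
\]
form a transversal link, whose class does not depend on $\epsilon$. Every transversal isotopy class arises in this way \cite{Be}. If the braid has exponent sum $e$, its Bennequin number is $\slk=e-n$.

The \emph{transversal braid index} $b(T)$ is the least $n$ that occurs in the class of $T$. We write $b_{\rm top}(T)$ and $\br(T)$ for the braid index and the bridge number of the underlying oriented link. As $\epsilon\to0$, the Kropina length of the link above tends to $2\pi n$. Hence
\begin{equation}\label{upper}
\K_*(T)\le2\pi\,b(T).
\end{equation}

The HOMFLY polynomial is normalized by $v^{-1}P_+-vP_-=zP_0$ and $P(\text{unknot})=1$. Let $d_-$ and $d_+$ be the least and the greatest exponent of $v$ in $P_T$. Morton \cite{Mo} and Franks and Williams \cite{FW} proved that every braid representing the link satisfies
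\begin{equation}\label{mfw}
e-n+1\le d_-\le d_+\le e+n-1 .
\end{equation}
We set
\[
\MFW(T)=\tfrac12(d_+-d_-)+1,\qquad \mu(T)=\tfrac12\big(d_+-\slk(T)+1\big).
\]
Thus $\MFW\le b_{\rm top}$, and the inequality is called \emph{sharp} for the link if equality holds.

We also use the theorem from which Dynnikov and Prasolov \cite{DP} deduce Jones' conjecture. \emph{If two braids $\beta_1$, $\beta_2$ represent the same oriented link, there is a braid obtained from $\beta_1$ by positive stabilizations and destabilizations, and from $\beta_2$ by negative ones, where conjugations and exchange moves are allowed in both sequences.} Conjugations, exchange moves and positive stabilizations preserve the transversal class \cite{BW}.

\begin{Lemma}\label{l:braid}
For every transversal link,
\[
\MFW\le\mu\le b\le\mu+b_{\rm top}-\MFW .
\]
\end{Lemma}

\begin{proof}
The first two inequalities follow from \eqref{mfw}, applied to a braid with $b(T)$ strands in the class of $T$. For the third, take $\beta_1$ in the class of $T$. Take $\beta_2$ with $n=b_{\rm top}$ strands and exponent sum $e$. The braid given by the theorem lies in the class of $T$. Its numbers $e'$, $n'$ satisfy $e'-n'=\slk(T)$ and $e'+n'=e+n$. By \eqref{mfw}, $e+n\le d_-+2n-1$. Therefore
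\[
b(T)\le n'\le\tfrac12\big(d_--1-\slk(T)\big)+n=\mu-\MFW+n.\qedhere
\]
\end{proof}

\subsection{Diagrams and cycles}

Call a transversal link $T\subset\R^3$ \emph{regular} if its projection to the $w$-plane is a link diagram $D$. This can be arranged by an element of $G$ and a $C^1$-small perturbation, which changes $\K$ arbitrarily little. Let $\wri(D)$ be the writhe of $D$, and $\rot(D)$ the sum of the rotation indices of its components.

\begin{Lemma}\label{l:sl}
For a regular link, $\slk(T)=\wri(D)-\rot(D)$.
\end{Lemma}

\begin{proof}
The projection identifies each contact plane with $\C$, and this is compatible with the orientation of the normal bundle of $T$. The number $\slk(T)$ is the linking number of $T$ with its push-off along the constant section $1$. The push-off along ${\rm i}w'$ has linking number $\wri(D)$. The second framing makes $\rot(D)$ right-handed turns relative to the first.
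\end{proof}

\begin{Definition}
Over each crossing of $D$, join the lower point of $T$ to the upper one by a vertical segment, oriented upward. We call it a \emph{rung}. The ends of the rungs divide $T$ into \emph{edges}. A \emph{cycle} is a simple closed curve made of edges and rungs, all followed in their own direction.
\end{Definition}

A cycle is a piecewise smooth transversal curve, and its rungs contribute nothing to $\K$. Each component of $T$ is a cycle. Such paths occur in diagrammatic knot theory as the obstruction to arranging the crossings in order of height; see \cite{BDV}.

\section{The Kropina length and the HOMFLY polynomial}\label{s:A}

\begin{thmx}\label{thmA}
Every transversal link $T\subset\mathrm S^3$ satisfies
\begin{equation}\label{main}
\K(T)\ \ge\ 2\pi\mu(T)\ \ge\ 2\pi\MFW(T),
\end{equation}
and the first inequality is strict unless all the components of $T$ are chains. If the Morton--Franks--Williams inequality is sharp for the link type of $T$, then
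\[
\K_*(T)=2\pi\,b(T).
\]
\end{thmx}

\begin{proof}
The proof has four steps. We first move the link so that a single edge carries a length of almost $2\pi$. We then express the HOMFLY polynomial through transversal links that avoid this edge, and argue by induction on the length.

\medskip\noindent\textbf{Step 1.} Call an edge \emph{outer} if the unbounded region of the diagram lies on its right.

\begin{lemmaA}\label{A1}
Let $T$ be a nonempty transversal link and $\epsilon>0$. There is a regular link $T'$, transversally isotopic to $T$, with an outer edge $E$ such that
\[
\K(T'\setminus E)<\K(T)-2\pi+\epsilon .
\]
\end{lemmaA}

\begin{proof}[Proof of Lemma~\ref{A1}]
Near any of its points, $T$ is a graph over its tangent chain. Multiplying this graph by a cutoff function is a $C^1$-small change. So we may assume that $T$ contains an arc $A$ of a chain $C$. Using $G$, we may also assume that $P_\infty$ is an interior point of $A$.

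Choose $g_j\in G$ tending to the identity, with $g_j^{-1}P_\infty\notin T\cup C$. The sets $T\setminus A$ and $C\setminus A$ are bounded in $\R^3$. Their images under the $g_j$ therefore stay in a bounded set, which projects into a fixed disc $\Delta$. The chain $g_jC$ is nonvertical, meets this bounded set, and contains the point $g_jP_\infty$, which tends to $P_\infty$. Hence its radius tends to infinity.

Over the exterior of $\Delta$, the link $g_jT$ coincides with $g_jC$. There its projection is an embedded counterclockwise circular arc, with the unbounded region on its right. The angle of this arc, which is its Kropina length, tends to $2\pi$. Also $\K(g_jT)=\K(T)$, and $g_jT$ is transversally isotopic to $T$ because $G$ is connected. Take $j$ large, and make $g_jT$ regular by a small perturbation over a slightly larger disc.
\end{proof}

\noindent\textbf{Step 2.} Let $Z$ be a union of disjoint cycles of a regular link with diagram $D$. Its projection has a corner under each of its rungs. Rounding the corners, as in the oriented smoothing of a crossing, gives a diagram $D_Z$. The crossings of $D_Z$ keep their signs from $D$.

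\begin{lemmaA}\label{A2}
For every $\epsilon>0$ there is a regular transversal link $T_Z$ with diagram $D_Z$ and $\K(T_Z)<\K(Z)+\epsilon$.
\end{lemmaA}

\begin{proof}[Proof of Lemma~\ref{A2}]
Consider a rung of $Z$, of height $h>0$. Parametrize the two adjacent edges so that the rung is a jump of $t$ at the parameter value $0$. No other part of $Z$ projects near this crossing.

On $[-\delta,\delta]$, replace $w$ by a smooth immersed arc that rounds the corner and agrees with $w$ near the ends. Its speed can be bounded independently of $\delta$. Recover $t$ from $t'=\dot\alpha-w\wedge w'$, where $\dot\alpha$ is a smooth function that we prescribe and that agrees with the old one near the ends. The new $t$ matches the old one at both ends if $\int_{-\delta}^\delta\dot\alpha$ has a certain value $h+O(\delta)$. For small $\delta$ we can achieve this while keeping $\dot\alpha$ above a fixed positive constant. The new arc is transversal and has Kropina length $O(\delta)$. Do this at every rung of $Z$.
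\end{proof}

\noindent\textbf{Step 3.} For an oriented plane diagram $D$ of a link with HOMFLY polynomial $P$, put
\[
Q(D)=v^{\rot(D)-\wri(D)}\,\frac{v^{-1}-v}z\,P,\qquad Q(\varnothing)=1 .
\]
Switching or smoothing a crossing does not change $\rot$. Hence
\begin{equation}\label{skein}
Q(D_+)-Q(D_-)=zQ(D_0).
\end{equation}
If $D$ is the diagram of a regular transversal link $T$, Lemma~\ref{l:sl} shows that $Q(D)$ depends only on the class of $T$. We then write it $Q(T)$. Its greatest exponent of $v$ is
\begin{equation}\label{deg}
\deg_vQ(T)=2\mu(T).
\end{equation}

The next lemma is essentially a special case of Jaeger's composition product formula \cite{Ja}. We give a direct proof.

\begin{lemmaA}\label{A3}
Let $T$ be regular, with diagram $D$ and outer edge $E$. Then
\[
Q(D)=\frac{1-v^2}z\sum_j\pm z^{k_j}\,Q(D_{Z_j}),
\]
where the sum is finite and each $Z_j$ is a possibly empty union of disjoint cycles that do not contain $E$.
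\end{lemmaA}

\begin{proof}[Proof of Lemma~\ref{A3}]
Travel along $D$ from a base point on $E$. Suppose we reach a crossing for the first time. If we are on the lower strand, we go on. If we are on the upper strand, we use \eqref{skein} to replace the diagram by two others, with this crossing switched in one and smoothed in the other. We continue the journey in each of them. We stop on returning to the base point.

This writes $Q(D)$ as a sum of terms $\pm z^kQ(A\cup D')$. Here $A$ is the closed curve we have travelled, and $D'$ is the rest of the final diagram.

At every self-crossing of $A$, the first passage is the lower one. So $A$ is unknotted. At such a crossing, the sign is that of the determinant of the second and the first tangent vector, in this order. By Whitney's formula \cite[Theorem~2]{Wh}, the sum of these signs is $\rot(A)-1$, because the unbounded region is on the right of the base point. Thus $\rot(A)-\wri(A)=1$, and $Q(A)=(1-v^2)/z$.

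Moreover, $A$ passes below $D'$ wherever they cross. So the link splits, and the signs of these crossings add up to zero. Hence $Q(A\cup D')=Q(A)Q(D')$.

It remains to identify $D'$. It consists of the edges that were not travelled, so it omits $E$. Its self-crossings were never reached, so they are as in $D$. At a smoothed crossing, our first passage used the incoming upper edge and the outgoing lower edge. If $D'$ visits that crossing, it must go from the incoming lower edge to the outgoing upper edge. In other words, it climbs the rung. At all other crossings it goes straight on. So $D'=D_Z$ for a union $Z$ of disjoint cycles.
\end{proof}

\noindent\textbf{Step 4.} We prove the following by induction on $n\ge0$, for all transversal links including the empty one:
\[
\K(T)<2\pi(n+1)\quad\Longrightarrow\quad\deg_vQ(T)\le2n .
\]
The empty link satisfies this for every $n$. For $n=0$ there is no other link to consider, by Proposition~\ref{p:fenchel}.

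Let $n\ge1$ and let $T$ be nonempty. By Lemma~\ref{A1}, we may replace $T$ by a regular link with an outer edge $E$ such that $\K(T\setminus E)<2\pi n$. Each $Z_j$ in Lemma~\ref{A3} avoids $E$ and uses every other edge at most once, so $\K(Z_j)<2\pi n$. By Lemma~\ref{A2}, $D_{Z_j}$ is the diagram of a transversal link with $\K<2\pi n$. The induction hypothesis gives $\deg_vQ(D_{Z_j})\le2n-2$. Lemma~\ref{A3} now gives $\deg_vQ(T)\le2n$.

Taking $n=\lfloor\K(T)/2\pi\rfloor$ and using \eqref{deg} and Lemma~\ref{l:braid}, we obtain \eqref{main}. If $\K(T)=2\pi\mu(T)$, then $T$ minimizes $\K$ in its class, and its components are chains by Proposition~\ref{p:fenchel}. Finally, if $\MFW=b_{\rm top}$, then $\mu=b$ by Lemma~\ref{l:braid}. The formula for $\K_*$ follows from \eqref{upper} and \eqref{main}.
\end{proof}

The analogue of the F\'ary--Milnor theorem does not follow formally from \eqref{main}, but it follows from Step~1.

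\begin{Corollary}\label{c:FM}
A transversal knot with $\K\le4\pi$ is transversally isotopic to a chain. The constant $4\pi$ cannot be increased.
\end{Corollary}

\begin{proof}
A knot with $\K=4\pi$ is not a chain, so it is not critical, and a small perturbation lowers $\K$. We may thus assume $\K<4\pi$. By Lemma~\ref{A1}, we may assume that there is an outer edge $E$ with $\K(T\setminus E)<2\pi$. By Proposition~\ref{p:fenchel}, every cycle contains $E$.

Travel from a point of $E$. Suppose some crossing is first reached on the upper strand. Then the arc from its upper point to its lower point, followed by the rung, is a cycle that avoids $E$. This is impossible. So every first passage is the lower one. As in Lemma~\ref{A3}, the knot is trivial and $\slk=\wri-\rot=-1$. Transversal unknots are classified by $\slk$ \cite{El}, and a chain has $\slk=-1$.

The closed 2-braid $\sigma_1^3$ is a trefoil with $\K_*=4\pi$, which gives the last statement.
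\end{proof}

\section{The bridge number and the braid index of an arbitrary link}\label{s:B}

\begin{thmx}\label{thmB}
Every transversal link $T\subset\mathrm S^3$ satisfies
\[
\br(T)\le8\,\K(T),\qquad b(T)\le26\,\K(T)^{3/2}.
\]
Consequently, $\big(b/26\big)^{2/3}\le\K_*\le2\pi b$ in every transversal isotopy class.
\end{thmx}

\begin{proof}
We may assume that $T$ is regular, with diagram $D$. We write $\K=\K(T)$. Both bounds come from lifting $D$ to $\R^3$ with a new height function. Step~1 treats the bridge number, and Steps~2--4 treat the braid index.

\medskip\noindent\textbf{Step 1.} We cut all the cycles at a few points. In a general directed graph, a lower bound on the lengths of cycles gives such a cut only with a logarithmic loss; see \cite{Se}. The Heisenberg geometry removes the loss. We use the familiar device of randomly shifted grids.

\begin{lemmaB}\label{B1}
There is a set of at most $8\K$ interior points of edges that meets every cycle.
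\end{lemmaB}

\begin{proof}[Proof of Lemma~\ref{B1}]
Choose $\eta$ and $\xi$ uniformly in $[0,1]$. For each scale $\ell\in3^{\eta+\Z}$, choose a uniformly random translate $\mathcal L_\ell\subset\C$ of the equilateral triangular lattice of side $9\ell$. All choices are independent. Put
\[
h_\ell=\tfrac{27}4\ell^2,\qquad V_\ell=\tfrac{81\sqrt3}2\ell^2,
\]
so that $V_\ell$ is the covolume of the lattice. Mark a point of $T$ if, for some $\ell$ and some $a\in\mathcal L_\ell$, it satisfies
\[
|w-a|\le12\ell,\qquad f_a\in h_\ell(\xi+\Z),\qquad {\rm d}f_a(\gamma')<0 .
\]
Almost surely, all these levels are regular values of $f_a|_T$ and avoid the ends of the rungs.

Let $Z$ be a cycle. Let $R>0$ and $w_0$ be the radius and the centre of the smallest disc containing its projection. Choose the scale with $\ell\le R<3\ell$, and a lattice triangle containing $w_0$. Then $|w-a|\le12\ell$ on $Z$, for each vertex $a$ of the triangle.

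By Jung's theorem there are $p,q\in Z$ with $|w(p)-w(q)|\ge\sqrt3\,\ell$. The affine function $a\mapsto f_a(p)-f_a(q)$ has gradient of norm $|w(p)-w(q)|$, and the triangle has width $9\sqrt3\,\ell/2$. So this function varies by at least $2h_\ell$ over the three vertices. At one of them, $|f_a(p)-f_a(q)|\ge h_\ell$. The closed curve $Z$ must then cross a level $f_a\in h_\ell(\xi+\Z)$ downward. This cannot happen on a rung. So $Z$ contains a marked point.

We now count. By \eqref{fa}, with $u=w-a$, the expected number of marks at scale $\ell$ is at most
\[
\frac1{h_\ell V_\ell}\int_T\int_{|u|\le12\ell}(u\wedge w'-\dot\alpha)_+\,{\rm d}^2u .
\]
Summing over the scales and averaging over $\eta$ amounts to integrating against ${\rm d}\ell/(\ell\log3)$. We have
\[
\int_{|u|/12}^\infty\frac{{\rm d}\ell}{\ell^5}=\frac{12^4}{4|u|^4},\qquad
\int_\C\frac{(u\wedge w'-\dot\alpha)_+}{|u|^4}\,{\rm d}^2u=\frac\pi4\,\frac{|w'|^2}{\dot\alpha},
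\]
the second by polar coordinates. So the expected total number of marks is at most
\[
\frac{128\pi}{27\sqrt3\,\log3}\,\K<8\K .\qedhere
\]
\end{proof}

Cut the graph of edges and rungs open at these points. It now has no directed cycle, so it carries a function $h$ that increases strictly along all edges and rungs. Lift the arcs of $D$ to height $h$, and join the two copies of each cut point by a vertical segment. The resulting link has diagram $D$, so it is isotopic to $T$. It has at most one local maximum for each cut point. Hence $\br(T)\le8\K$.

\medskip\noindent\textbf{Step 2.} We bound the amount of $T$ near a horizontal line. For $y_0\in\R$, let $u=t+xy-2y_0x$, so that
\begin{equation}\label{u}
{\rm d}u=\alpha+2(y-y_0)\,{\rm d}x .
\end{equation}

\begin{lemmaB}\label{B2}
Let $u_0\in\R$, $r>0$ and $\Omega=\{|y-y_0|\le r,\ |u-u_0|\le r^2\}$. Then $\int_{T\cap\Omega}\alpha\le5r^2\K$.
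\end{lemmaB}

\begin{proof}[Proof of Lemma~\ref{B2}]
Put $Y=y-y_0$, $U=u-u_0$, $A=r^2+Y^2$ and $W=A^2+U^2$. Along $T$, the function $\phi=\arctan(U/A)$ satisfies
\[
\phi'=\frac{A\dot\alpha+2Y(Ax'-Uy')}W\ \ge\ \frac{A\dot\alpha}W-\frac{2|Y|\,|w'|}{\sqrt W}\ \ge\ \frac{r^2\dot\alpha}W-\frac{|w'|^2}{\dot\alpha}.
\]
Integration over the closed curves of $T$ gives $\int_Tr^2\alpha/W\le\K$. On $\Omega$ we have $W\le5r^4$.
\end{proof}

\noindent\textbf{Step 3.} The \emph{width} of a cycle is the oscillation of $y$ on it. It is positive, because the projection of a cycle has positive signed area. For $p\in T$, let $\rho(p)$ be the least $\ell\in2^\Z$ such that $p$ lies on a cycle of width at most $\ell$.

\begin{lemmaB}\label{B3}
We have $\displaystyle\int_T\frac{|y'|}\rho\le\sqrt{160}\,\K^{3/2}$.
\end{lemmaB}

\begin{proof}[Proof of Lemma~\ref{B3}]
For $\ell\in2^\Z$ and $X\subset T$, put
\[
m_\ell(X)=\frac1\ell\int_{X\cap\{\dot\alpha<2\ell|w'|\}}|w'| .
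\]
Summing a geometric series at each point of $T$ gives
\begin{equation}\label{sum}
\sum_\ell m_\ell(T)\le4\K .
\end{equation}

Fix $\ell$. Let $Z$ be a cycle with width in $(\ell/2,\ell]$, and let $\Lambda(Z)$ be the length of its projection. Then $\Lambda(Z)>\ell$. Take $y_0$ to be the midpoint of $y(Z)$. By \eqref{u}, $\int_Z\alpha\le\ell\Lambda(Z)$. So the part of $Z$ where $\dot\alpha\ge2\ell|w'|$ carries at most half of $\Lambda(Z)$. Hence
\begin{equation}\label{steep}
\Lambda(Z)\le2\ell\,m_\ell(Z\cap T).
\end{equation}

Go through the cycles with width in $(\ell/2,\ell]$ in order of decreasing $\Lambda$. Keep each one that is disjoint from those already kept. We obtain disjoint cycles $Z_i$, with $\Lambda_i=\Lambda(Z_i)$. Every cycle $Z$ of the family meets some $Z_i$ with $\Lambda_i\ge\Lambda(Z)$.

For this $i$, let $y_0$ be the midpoint of $y(Z_i)$, and let $u_0$ be a value of $u$ on $Z_i$. We have $|y-y_0|\le\ell/2$ on $Z_i$, and $|y-y_0|\le3\ell/2$ on $Z$. The oscillation of $u$ on a closed curve is at most its total decrease. By \eqref{u} and the positivity of $\alpha$, this is at most $\ell\Lambda_i$ on $Z_i$ and at most $3\ell\Lambda_i$ on $Z$. So $Z$ lies in the region $\Omega$ of Lemma~\ref{B2} with $r^2=4\ell\Lambda_i$. This region depends only on $i$.

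These regions therefore cover the set $\{\rho=\ell\}$. Lemma~\ref{B2} and \eqref{steep} give
\[
\int_{\{\rho=\ell\}}\alpha\le20\ell\,\K\sum_i\Lambda_i\le40\ell^2\,\K\,m_\ell(T).
\]
By \eqref{sum}, $\int_T\alpha/\rho^2\le160\K^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\noindent\textbf{Step 4.} We construct a diagram with few Seifert circles. By Yamada's theorem \cite{Ya}, the braid index of a link is at most the number of Seifert circles of any of its diagrams.

\begin{lemmaB}\label{B4}
We have $\displaystyle b_{\rm top}(T)\le2\int_T\frac{|y'|}\rho$.
\end{lemmaB}

\begin{proof}[Proof of Lemma~\ref{B4}]
Let $\ell_0$ be a large power of $2$, and let $s\in[0,\ell_0]$. Call \emph{dyadic} the intervals $s+\ell[j,j+1]$ with $j\in\Z$, $\ell\in2^\Z$ and $\ell\le\ell_0$. Let $c_I$ be the midpoint of $I$, and put
\[
N(s)=\sum_{I\ \rm dyadic}\#\big\{p\in T\mid y(p)=c_I,\ \rho(p)\le|I|\big\}.
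\]
The mean of $N(s)$ over $s$ is
\[
\sum_{\ell\le\ell_0}\frac1\ell\int_{\{\rho\le\ell\}}|y'|\ \le\ 2\int_T\frac{|y'|}\rho .
\]
As $\ell_0\to\infty$, the proportion of $s$ for which $y(T)$ lies inside one dyadic interval $I_0$ of length $\ell_0$ tends to $1$. It suffices to prove $b_{\rm top}\le N(s)$ for almost every such $s$.

\emph{Pieces.} The \emph{walls} are the planes $y=c_I$, for dyadic $I\subset I_0$ with $|I|\ge\min\rho$. There are finitely many. For almost every $s$, they are transverse to $T$ and contain no rung. Choose $\epsilon>0$ so small that the slabs $|y-c_I|\le\epsilon$ are disjoint, lie over the respective intervals $I$, contain no rung, and meet $T$ in graphs over $[c_I-\epsilon,c_I+\epsilon]$. Call these graphs the \emph{short pieces} of the wall.

Divide the rest of $T$ into arcs, also called \emph{pieces}. Do this so that each piece contains at most one end of a rung, and only in its interior. Draw an arrow $X\to X'$ if the piece $X'$ follows $X$ along $T$, or if a rung goes from $X$ to $X'$.

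Say that a piece \emph{lies over} $I$ if its $y$-range is contained in $I$. A closed path of arrows among pieces over $I$ gives a closed directed path of edges and rungs over $I$. So such a path can exist only if $|I|\ge\min\rho$. Moreover, $\rho\le|I|$ on every short piece that it contains.

\emph{New heights.} We define a recursive procedure. Its input is a dyadic interval $I$, a set of pieces over $I$, and an interval $J$ of heights. We start with $I_0$, all the pieces, and any $J$.

Split the set into the strongly connected components $S$ of its graph of arrows. Order them so that all arrows between different components go forward. Give them disjoint subintervals $J_S\subset J$ in this order. If $S$ is a single piece, lift it with a height $h$ that increases within $J_S$. Otherwise $y=c_I$ is a wall. Choose disjoint intervals $J_1<\dots<J_5$ inside $J_S$, and treat the pieces of $S$ as follows.
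\begin{itemize}\itemsep=0pt
\item Apply the procedure to those in $y<c_I$, with the left half of $I$ and with $J_2$.
\item Lift the short pieces that cross $y=c_I$ to the right so that $h$ increases within $J_3$.
\item Apply the procedure to those in $y>c_I$, with the right half of $I$ and with $J_4$.
\item Lift the short pieces that cross $y=c_I$ to the left so that $h$ decreases from $J_5$ to $J_1$.
\end{itemize}
In the second and fourth cases, take $h$ to be affine in $y$. The procedure ends, because all components are single pieces once $|I|<\min\rho$.

By construction, if $X'$ follows $X$, then $X'$ starts higher than $X$ ends. If a rung goes from $X$ to $X'$, the two pieces are never on opposite sides of a wall. So they are eventually placed in different components, and $X$ is lifted entirely below $X'$. Join consecutive pieces by vertical segments, all of which ascend. We obtain a link with diagram $D$, which is therefore isotopic to $T$.

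\emph{Seifert circles.} Project this link to the $(y,h)$-plane. For each component $S$ with more than one piece, consider the box $(c_I-\epsilon,c_I+\epsilon)\times J_S$, where $I$ is the interval at that stage. The only pieces in this box are the short pieces of $S$ for this wall. Indeed, any other short piece of the wall was separated from them into a different component at this or an earlier stage, so its heights avoid $J_S$. For the same reason the boxes are disjoint.

Outside the boxes, $h$ increases strictly along the link. Inside a box, the projection consists of straight segments. Those going right rise by at most $|J_3|$, and those going left fall by more than $|J_3|$. So, for a suitable $\lambda>0$, the function $y-\lambda h$ increases strictly along all of them. A small perturbation that keeps these properties makes the projection a link diagram.

A Seifert circle of this diagram cannot avoid all the boxes, and it cannot stay inside one box. It therefore enters a box, at the initial point of one of its short pieces. Different circles use different points. Each of these short pieces lies on a closed path of arrows over its interval $I$, so it is counted by $N(s)$. Hence there are at most $N(s)$ Seifert circles.
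\end{proof}

Lemmas~\ref{B3} and~\ref{B4} give $b_{\rm top}\le2\sqrt{160}\,\K^{3/2}$. By Lemma~\ref{l:braid}, Theorem~\ref{thmA} and $\K\ge2\pi$,
\[
b(T)\le b_{\rm top}(T)+\mu(T)\le\big(2\sqrt{160}+(2\pi)^{-3/2}\big)\K^{3/2}<26\,\K^{3/2}.
\]
The last statement of the theorem follows from this and \eqref{upper}.
\end{proof}

\begin{Remark}
Suppose a link in the round sphere has length $\Lambda$ and makes an angle of at least $\theta$ with the contact planes. Then $\K\le\Lambda/\sin\theta$. So Theorem~\ref{thmB} is also a quantitative form of Bennequin's braiding theorem, in which the number of strands depends only on the length and the angle.
\end{Remark}

\section{Complex curves in a ball}\label{s:C}

Let $\Sigma$ be a reduced complex curve, closed in the open ball of radius $R$ in $\C^2$. For almost every $r<R$, the sphere of radius $r$ avoids the singular points of $\Sigma$ and is transverse to $\Sigma$. Let $T_r\subset\mathrm S^3$ be the intersection, rescaled by $1/r$ and oriented as a boundary. If it is empty, we set all its invariants equal to $0$. Isoperimetric estimates for such sections were used by Orevkov \cite{Or} to study the lengths of their components. Our results control how they are knotted.

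\begin{thmx}\label{thmC}
For almost every $r$ the link $T_r$ is transversal, and
\[
2\pi\int_0^R\MFW(T_r)\,r\,{\rm d}r\ \le\ 2\pi\int_0^R\mu(T_r)\,r\,{\rm d}r\ \le\ \operatorname{Area}(\Sigma).
\]
Equality holds throughout for a union of lines through the origin. Moreover,
\[
\int_0^R\br(T_r)\,r\,{\rm d}r\le8\operatorname{Area}(\Sigma),\qquad
\int_0^Rb(T_r)^{2/3}\,r\,{\rm d}r\le9\operatorname{Area}(\Sigma).
\]
\end{thmx}

\begin{proof}
Let $\mathbf e$ be the positive unit tangent vector of the section at a point $p$, where $|p|=r$. Since $\Sigma$ is complex, the outward unit conormal is $-{\rm i}\mathbf e$. So the gradient of $|p|$ on $\Sigma$ has norm
\[
\operatorname{Re}\big(\bar p\cdot(-{\rm i}\mathbf e)\big)/r=\zeta_{p/r}(\mathbf e).
\]
In particular, $T_r$ is transversal. The critical set of $|p|^2$ on $\Sigma$ has area zero, because this function is real-analytic and nowhere locally constant. The coarea formula and \eqref{K} give
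\[
\operatorname{Area}(\Sigma)=\int_0^R\K(T_r)\,r\,{\rm d}r .
\]
Now apply Theorems~\ref{thmA} and~\ref{thmB}, noting that $26^{2/3}<9$. For $d$ lines through the origin, the area is $\pi dR^2$, and $T_r$ is the torus link of type $(d,d)$, which has $\MFW=d$.
\end{proof}

A plane algebraic curve of degree $d$ has area at most $\pi dR^2$ in any ball of radius $R$. This gives the following.

\begin{Corollary}
For a plane algebraic curve of degree $d$, any centre and any $R>0$,
\[
\frac2{R^2}\int_0^R\MFW(T_r)\,r\,{\rm d}r\le d .
\]
\end{Corollary}

\section{Examples and an open question}\label{s:ex}

\begin{Example}
The Morton--Franks--Williams inequality is sharp for closures of positive braids that contain a full twist, and hence for torus links \cite{FW}. It is sharp for two-bridge links and for fibered alternating links \cite{Mu}. It is also sharp for all prime knots with at most ten crossings except $9_{42}$, $9_{49}$, $10_{132}$, $10_{150}$ and $10_{156}$ \cite{Jo}. Sharpness passes to mirror images and connected sums. For all these link types, Theorem~\ref{thmA} determines $\K_*$ in every transversal class. For instance:
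\begin{itemize}\itemsep=0pt
\item the unknot with $\slk=-1-2k$ has $\K_*=2\pi(k+1)$;
\item the positive torus knot of type $(p,q)$, with $p<q$ and $\slk=pq-p-q-2k$, has $\K_*=2\pi(p+k)$;
\item the figure-eight knot with $\slk=-3$ has $\K_*=6\pi$, although its bridge number is $2$.
\end{itemize}
\end{Example}

\begin{Example}
By Remark~\ref{r:bending}, every generic transversal knot satisfies
\[
\int\kappa\,{\rm d}s>2\pi\nu+\pi\mu .
\]
If it is not transversally isotopic to a chain, Corollary~\ref{c:FM} gives $\int\kappa\,{\rm d}s>2\pi(\nu+1)$.

The closed critical curves of the total CR twist of type $\mathcal B_1'$ in \cite{MN} have $\kappa=c_1/\tau^2$ with $c_1<0$. So $\K<-4\pi\nu$ on them. When such a curve is embedded, its turning number therefore bounds its topology:
\[
\MFW\le\mu<2|\nu|,\qquad b\le26\,(4\pi|\nu|)^{3/2}.
\]
\end{Example}

\begin{Remark}
When the Morton--Franks--Williams inequality is not sharp, our results do not determine $\K_*$. They give
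\[
\max\big\{2\pi\mu,\ \br/8,\ (b/26)^{2/3}\big\}\le\K_*\le2\pi b .
\]
We do not know whether $\K_*=2\pi b$ in every class, or whether the exponent $3/2$ in Theorem~\ref{thmB} can be lowered to $1$.
\end{Remark}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{BTV} Balogh Z.M., Tyson J.T., Vecchi E., Sub-Riemannian curvature and a Gauss--Bonnet theorem in the Heisenberg group, arXiv:1604.00180.

\bibitem{BDV} Bar-Natan D., Dancso Z., van der Veen R., Over then under tangles, \emph{J. Knot Theory Ramifications} \textbf{32} (2023).

\bibitem{Be} Bennequin D., Entrelacements et \'equations de Pfaff, \emph{Ast\'erisque} \textbf{107--108} (1983), 87--161.

\bibitem{BW} Birman J.S., Wrinkle N.C., On transversally simple knots, \emph{J. Differential Geom.} \textbf{55} (2000), 325--354, arXiv:math/9910170.

\bibitem{CMMM} Cheng J.-H., Marugame T., Matveev V.S., Montgomery R., Chains in CR geometry as geodesics of a Kropina metric, \emph{Adv. Math.} \textbf{350} (2019), 973--999, arXiv:1806.01877.

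\bibitem{DP} Dynnikov I.A., Prasolov M.V., Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions, \emph{Trans. Moscow Math. Soc.} \textbf{74} (2013), 97--144, arXiv:1206.0898.

\bibitem{El} Eliashberg Y., Legendrian and transversal knots in tight contact 3-manifolds, in Topological Methods in Modern Mathematics, Publish or Perish, Houston, TX, 1993, 171--193.

\bibitem{Fa} F\'ary I., Sur la courbure totale d'une courbe gauche faisant un n\oe ud, \emph{Bull. Soc. Math. France} \textbf{77} (1949), 128--138.

\bibitem{Fe} Fenchel W., \"Uber Kr\"ummung und Windung geschlossener Raumkurven, \emph{Math. Ann.} \textbf{101} (1929), 238--252.

\bibitem{FW} Franks J., Williams R.F., Braids and the Jones polynomial, \emph{Trans. Amer. Math. Soc.} \textbf{303} (1987), 97--108.

\bibitem{FT} Fuchs D., Tabachnikov S., Invariants of Legendrian and transverse knots in the standard contact space, \emph{Topology} \textbf{36} (1997), 1025--1053.

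\bibitem{Ja} Jaeger F., Composition products and models for the Homfly polynomial, \emph{Enseign. Math.} \textbf{35} (1989), 323--361.

\bibitem{Jo} Jones V.F.R., Hecke algebra representations of braid groups and link polynomials, \emph{Ann. of Math.} \textbf{126} (1987), 335--388.

\bibitem{MO} Matsumoto Y., O'Hara J., CR-invariant energy of Legendrian knots in the Heisenberg group, arXiv:2604.25713.

\bibitem{Mi} Milnor J.W., On the total curvature of knots, \emph{Ann. of Math.} \textbf{52} (1950), 248--257.

\bibitem{Mo} Morton H.R., Seifert circles and knot polynomials, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{99} (1986), 107--109.

\bibitem{Mu} Murasugi K., On the braid index of alternating links, \emph{Trans. Amer. Math. Soc.} \textbf{326} (1991), 237--260.

\bibitem{MN} Musso E., Nicolodi L., On the total CR twist of transversal curves in the 3-sphere, \emph{SIGMA} \textbf{19} (2023), 101, arXiv:2307.04763.

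\bibitem{MNS} Musso E., Nicolodi L., Salis F., On the Cauchy--Riemann geometry of transversal curves in the 3-sphere, \emph{J. Math. Phys. Anal. Geom.} \textbf{16} (2020), 312--363, arXiv:2004.11350.

\bibitem{Or} Orevkov S.Yu., Algebraic curve in the unit ball in $\C^2$ passing through the center, all whose boundary components are arbitrarily short, arXiv:math/0511592.

\bibitem{Se} Seymour P.D., Packing directed circuits fractionally, \emph{Combinatorica} \textbf{15} (1995), 281--288.

\bibitem{Wh} Whitney H., On regular closed curves in the plane, \emph{Compositio Math.} \textbf{4} (1937), 276--284.

\bibitem{Ya} Yamada S., The minimal number of Seifert circles equals the braid index of a link, \emph{Invent. Math.} \textbf{89} (1987), 347--356.

\end{thebibliography}
\end{document}
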